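\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tow}{\operatorname{Tow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Resolve}{\textsc{Resolve}}

\title{Should Tables Be Sorted? Only Beyond Every Fixed Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Yao's full-table model, $n$ keys from $\{1,\dots,m\}$ occupy $n$ cells, and
the storage scheme chooses nothing but their order. Yao \cite{yao} proved in
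1981 that binary search in a sorted table is optimal once $m$ exceeds a
tower-type function of $n$. The schemes known to beat binary search, due to
Fiat and Naor \cite{fn}, handle universes of single-exponential size. Whether
the tower belongs to the problem or only to Yao's Ramsey argument has remained
open.

We show that a tower is necessary. If $m$ is at most a tower of height $t$
with top $n$, then membership and search can be solved with
$$
        O\!\left(\frac{4^t\log n}{\log\log\log n}\right)
$$
probes in the worst case. Thus $o(\log n)$ probes suffice for every fixed
height, and the universe size from which Yao's theorem holds is not bounded by
any elementary function of $n$. We also give a scheme with
$O(\log\log n\cdot\log\log\log m)$ probes. For instance,
$O((\log\log n)^2)$ probes suffice when $m\le\exp\exp((\log n)^{O(1)})$.

Both constructions use hash functions whose seeds are the stored keys
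themselves. The tower height for a fixed number of probes is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

A sorted array is the usual way to keep a set with no memory beyond its keys.
Yao asked whether it is the best way \cite{yao}. In his full-table model, a set
$S\subseteq\{1,\dots,m\}$ of size $n$ is written into $n$ cells, one key per
cell, in an order that may depend on $S$. Given $x$, a query algorithm probes
cells adaptively and must decide whether $x\in S$. Computation is free, so the
algorithm may use the values of the keys in any way it likes.

Binary search takes $\lceil\log_2(n+1)\rceil$ probes. Yao showed that no scheme
does better when $m$ is large enough. His proof applies Ramsey's theorem to
$n$-sets, so ``large enough'' means a tower of height about $n$. He asked for
the true value of $G_q(n)$, the largest universe on which $q$ probes suffice.
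Recently, He \cite{he} lowered the height of the upper bound to $q-1$ for each
fixed $q\ge3$.\footnote{As in \cite{he}, upper and lower bounds refer to
$G_q(n)$. A lower bound is therefore a construction.}

Constructions have stayed far below these bounds. Fiat and Naor \cite{fn}
achieve $O(1)$ probes on single-exponential universes by encoding a hash
function in the order of the keys. That approach has a natural limit. The name
of a perfect hash function takes about $\log\log m$ bits, and a probe recovers
$O(\log n)$ bits of it. For $m=2^{2^n}$, reading the name already costs far
more than binary search. So the following basic question was left open.
\begin{quote}
    Does sorting become optimal after a bounded number of exponentials, or
    does Yao's theorem really need a tower?
\end{quote}
We prove that it needs a tower. On every universe of fixed tower height,
binary search is not optimal even up to a constant factor.

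\subsection{Results}

Let $f(n,m)$ be the worst-case number of probes needed for membership. Let
$h(n,m)$ be the number needed for search, where the algorithm must also report
the cell of a stored key. Let $G_q(n)$ and $H_q(n)$ be the corresponding
universe thresholds. Then $f\le h$ and $H_q\le G_q$. All our schemes solve
search. We write $\Tow_1(x)=x$ and $\Tow_{t+1}(x)=2^{\Tow_t(x)}$.

\begin{theorem}[Tower-type lower bound]\label{thm:tower}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
all $t\ge1$ and all $m$ with $n\le m\le\Tow_t(n)$,
$$
        h(n,m)\le C\,\frac{4^t\log n}{\log\log\log n}.
$$
\end{theorem}

The bound is uniform in $t$. Taking the largest $t$ for which it is at most
$\varepsilon\log n$ gives the following.

\begin{corollary}\label{cor:tower}
Fix $\varepsilon\in(0,1]$ and let $q=\lfloor\varepsilon\log n\rfloor$. Then
$$
        G_q(n)\ge H_q(n)\ge\Tow_t(n),
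        \qquad
        t=\tfrac12\log\log\log\log n-O_\varepsilon(1).
$$
\end{corollary}

For $\varepsilon=1$, this $q$ is one less than the cost of binary search, so
$G_q(n)+1$ is exactly the universe size from which Yao's theorem holds. It
eventually exceeds every tower of fixed height.

Our second scheme is much faster on universes between single and double
exponential size.

\begin{theorem}[Lower bound for few probes]\label{thm:few}
For all sufficiently large $n$ and all $m\ge n$,
$$
        h(n,m)=O\!\left(\log\log n\cdot
        \log\Bigl(2+\frac{\log\log m}{\log n}\Bigr)\right).
$$
In particular, there are constants $c,C>0$ such that
$H_q(n)\ge\exp\bigl(n^{2^{cq/\log\log n}}\bigr)$ whenever $q\ge C\log\log n$.
\end{theorem}

The ratio $\log\log m/\log n$ is the cost of reading the name of a hash
function. Theorem~\ref{thm:few} depends on it only logarithmically.

For comparison, we record an upper bound that holds for every budget below
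binary search. It is a direct adaptation of the probe-pattern coloring in
\cite{he} and is proved in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:upper}
For all sufficiently large $n$ and $1\le q\le\log n$, we have
$G_q(n)\le\Tow_{q+3}(n)$.
\end{proposition}

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
Probe budget & Lower bound & Upper bound\\
\midrule
large fixed $q$ & $\exp(n^{c_q})$ \cite{fn} &
$\Tow_{q-1}(n^{1+o(1)})$ \cite{he}\\
\midrule
$C\log\log n\le q\le\log n$ &
$\exp\bigl(n^{2^{cq/\log\log n}}\bigr)$ (Theorem~\ref{thm:few}) &
$\Tow_{q+3}(n)$\\
\midrule
$q=\lfloor\varepsilon\log n\rfloor$ &
$\Tow_{\Omega(\log\log\log\log n)}(n)$ (Corollary~\ref{cor:tower}) &
$\Tow_{q+3}(n)$\\
\bottomrule
\end{tabular}
\caption{Bounds on $G_q(n)$. The last two upper bounds come from
Proposition~\ref{prop:upper}.}
\end{table}

Two gaps remain. The tower height in Yao's theorem is only placed between
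$\Omega(\log\log\log\log n)$ and $\log n+O(1)$. Also, both of our schemes use a
growing number of probes, so we do not decide whether
$G_q(n)\le\exp(n^{O(1)})$ for every fixed $q$.

\subsection{Related work}

\paragraph{Previous work on implicit membership and search.}
Fiat, Naor, Schmidt and Siegel \cite{fnss} search a full table in $O(1)$ probes
with $O(\log n+\log\log m)$ extra bits. Fiat and Naor \cite{fn} remove the
extra bits for exponential universes. Their tool is a \emph{rainbow}, a
coloring of short sequences of keys in which every $n$-set sees every color.
They also prove tower-type upper bounds for constant-probe search. Besides the
bound quoted above, He \cite{he} proves $G_2(n)=O(n^2(\log n)^2)$ and shows
that $G_q$ and $H_q$ are polynomially related for fixed $q$. To our knowledge,
no earlier scheme beats binary search on a universe of size $2^{2^n}$.

We use the theorem of Fiat and Naor as the last step of Theorem~\ref{thm:few}.
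In Theorem~\ref{thm:tower} we borrow their idea of simulating memory through
the colors of keys. Storing bits in the relative order of keys is a classical
device of implicit data structures; see Munro \cite{munro}.

\paragraph{Related Ramsey constructions.}
Tower-type lower bounds usually come from the Erd\H{o}s--Hajnal stepping-up
method or from shift graphs. Dubroff, Gir\~ao, Hurley and Yap \cite{dghy} step
up colorings in which every large set sees several colors, but the number of
colors seen is bounded in terms of the uniformity. Pudl\'ak and R\"odl
\cite{pr} use both methods to build extractors for small zero-fixing sources.
Our proof also removes one exponential at a time. It replaces the first
differing bit of two keys by a whole hash function that they define.

The property of this hash function in Lemma~\ref{lem:duel} is the absence of
alternating rectangles in the grid Ramsey problem, studied by Conlon, Fox, Lee
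and Sudakov \cite{cflsgrid}. We use it only as a tool, and we need the tree
behind it as well. Their lower bound for that problem also uses the fact that
two codewords agree in few places, as we do in Section~\ref{sec:few}. The
compression from $L$ to $L^{1-\gamma}$ bits in that section was suggested by
the colorings of Mubayi \cite{mubayi} and of Conlon, Fox, Lee and Sudakov
\cite{cflseg} for the Erd\H{o}s--Gy\'arf\'as problem.

\subsection{Proof ideas}

A probe returns a whole key, which is far longer than the name of a hash
function. We cannot choose its bits, but we can choose which stored key the
query reads. So we let a few stored keys serve as the seed of a hash function.
The difficulty is that an adversary picks both the seeds and the set to be
hashed. In each argument below, the failure of all available seeds supplies a
better seed.

\paragraph{Hashing with two keys.}
Split the square $U\times U$, where $U=\bits^L$, recursively and at random into
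rectangles. The rectangles that keep two given columns together form a critical
branching process. Hence any two columns are split from each other at only
$O(L^3)$ nodes, and the row sets of these nodes partition $U$. A pair of keys
thus defines a hash function with $O(\log L)$ output bits. Of any two pairs,
one defines a hash function that separates the other.

This alone gains one bit for every two keys read, which is worse than binary
search. To gain $\log k$ bits, we ask whether every spread-out distribution on
the keys is broken by some pair into classes of mass at most $1/k$. If a
distribution $\nu$ is not, then every pair of keys is split at a node whose
rows have large $\nu$-mass. Pairs drawn from $\nu$ can then find these nodes
and identify the query. Apart from $O(k^3)$ steps in total, each step again
gains $\log k$ bits.

\paragraph{Descending the tower.}
The hash values are still too long to serve as addresses, so they must be
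identified recursively. We cannot pay the overhead $O(k^3)$ on calls that gain
only $\log k$ bits. A second dichotomy handles these calls. At each level,
either a small set of values defines a perfect hash function for all values, or
every small set is hashed perfectly by a single pair. So a frequent value can
be recognized cheaply, while a rare value gains enough to pay the overhead.

\paragraph{Few probes.}
View keys as polynomials of low degree, and encode small sets of bit positions
as field elements. If two keys collide at the element encoding a set $W$, then
$W$ can be found among the few roots of their difference. In this sense a
colliding pair stores $W$. If no two available evaluation points hash $S$
perfectly, then pairs can store unions of larger and larger sets. After
$O(\log\log n)$ doublings, one pair stores positions that distinguish all the
keys.

\section{Preliminaries}

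\paragraph{Yao's full-table model.}
A storage scheme assigns to each $n$-set $S\subseteq[m]$ an ordering of its
elements in $n$ cells. A deterministic query algorithm knows $n$, $m$ and the
scheme, receives $x\in[m]$, and probes cells adaptively. For membership it
decides whether $x\in S$. For search it also outputs the cell of $x$ when
$x\in S$. Only probes are counted. We put
$G_q(n)=\sup\{m:f(n,m)\le q\}$ and $H_q(n)=\sup\{m:h(n,m)\le q\}$.

\paragraph{Conventions.}
Logarithms are base $2$, implicit constants are absolute, and $n$ is
sufficiently large. A \emph{pair} is a set of two distinct elements. A function
\emph{separates} a pair if it takes different values on its elements. The
\emph{classes} of a function are its nonempty fibers. Short strings are padded
with zeros when needed.

\paragraph{Standard tools.}

\begin{theorem}[Fiat and Naor \cite{fn}]\label{thm:fn}
There are constants $q_0$ and $c_0>0$ such that $H_{q_0}(n)\ge\exp(n^{c_0})$
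for all sufficiently large $n$.
\end{theorem}

\begin{lemma}[Headers]\label{lem:header}
Let $2\le p\le n$ and $p\ge2s+2b/\log p$. A sequence of $s$ keys of $S$, with
repetitions allowed, and a string of $b$ bits can be stored in $p$ cells of the
table and recovered by probing these cells.
\end{lemma}

\begin{proof}
Choose $p$ keys that include those of the sequence. The ranks of the sequence
among them and the string have at most $p^s2^b\le p^{p/2}\le p!$ possible
values. Encode this value in the order of the $p$ keys.
\end{proof}

\begin{lemma}[Short seeds]\label{lem:seed}
Let $E\subseteq\bits^{n^2}$ have size at most $n^2$, and let $b\le\log n$.
There is a random function $\rho:\bits^{n^2}\to\bits^b$, always described by
$O(\log n)$ bits, whose values on $E$ are uniform and pairwise independent.
\end{lemma}

\begin{proof}
Read a string as a polynomial over $\mathbb F_2$ of degree less than $n^2$. The
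differences of members of $E$ have fewer than $n^6$ roots in total. So the
field of order $2^{\lceil6\log n\rceil}$ has a point at which all members of
$E$ take distinct values. Evaluate there, apply a uniformly random affine map
of the field, and keep $b$ bits.
\end{proof}

\section{Hashing with two keys}\label{sec:pair}

Throughout this section, $U=\bits^L$ with $L\ge2$. We associate a hash function
with every pair in $U$ and show how to search with these functions.

\begin{definition}[Partition tree]
A \emph{partition tree} is a binary tree in which each node $u$ carries a
nonempty rectangle $A_u\times B_u\subseteq U\times U$. We call $A_u$ its rows
and $B_u$ its columns. The root carries $U\times U$ and each leaf carries one
entry. An internal node is either a \emph{row node}, whose children split $A_u$
and keep $B_u$, or a \emph{column node}, whose children split $B_u$ and keep
$A_u$. A column node \emph{cuts} two of its columns if it sends them to
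different children. Cuts of rows are defined in the same way.
\end{definition}

Fix two columns $y\ne y'$. For each row $x$, the paths of the entries $(x,y)$
and $(x,y')$ part at exactly one node. Therefore the row sets of the nodes that
cut $y$ and $y'$ partition $U$. The same holds with rows and columns exchanged.

\begin{lemma}[Few cuts]\label{lem:tree}
There is a partition tree in which each pair of rows and each pair of columns
is cut at no more than $16(L+1)^3$ nodes.
\end{lemma}

\begin{proof}
Put $T=2L+2$. We first build a complete $4$-ary tree of depth $T$, allowing
empty row and column sets. At each internal node, every row and every column
tosses a fresh fair coin. The coins split the rows in two and the columns in
two, which gives the four children.

Fix two columns. Count the nodes that contain both columns but have no child
containing both. Let $N_j$ be this count in a subtree of depth $j$ whose root
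contains both. Then $N_0=1$. For $j\ge1$, with probability $1/2$ the two coins
differ and $N_j=1$. Otherwise two children contain both columns, and $N_j$ is
the sum of two independent copies of $N_{j-1}$.

Let $\eta=T^{-2}$ and $\varphi_j=\E(1+\eta)^{N_j}$. We claim that
$\varphi_j\le1+(j+1)\eta$ for $0\le j\le T$. This holds for $j=0$, and
inductively
$$
        \varphi_j=\frac{1+\eta}{2}+\frac{\varphi_{j-1}^2}{2}
        \le1+\frac\eta2+j\eta+\frac{j^2\eta^2}{2}
        \le1+(j+1)\eta.
$$
Thus $\varphi_T\le2$. Since $1+\eta\ge2^\eta$, Markov's inequality gives
$\Pr[N_T\ge T^3]\le2^{1-T}$. The same bound holds for two rows. There are at
most $2^{2L}$ pairs of the two kinds together, so some count reaches $T^3$ with
probability at most $1/2$.

Two given rows and two given columns stay in a common rectangle to depth $T$
with probability $4^{-T}$. So some rectangle at depth $T$ has two rows and two
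columns with probability at most $2^{4L}4^{-T}=1/16$. Fix an outcome in which
neither bad event occurs.

Replace each $4$-way split by a split of the rows followed by splits of the
columns. Each nonempty rectangle at depth $T$ has a single row or a single
column; split it arbitrarily into entries. Delete empty rectangles and contract
nodes with one child. Each node counted for a pair gives at most two cuts of
that pair, and there are no other cuts. The total is at most
$2T^3=16(L+1)^3$.
\end{proof}

For each $L$ we fix one such tree. It does not depend on the stored set, so the
query algorithm knows it.

\begin{definition}[Pair hash]
For a pair $\{y,y'\}\subseteq U$, number the nodes that cut the columns $y,y'$,
and separately number the nodes that cut the rows $y,y'$. Let $\pi(x;y,y')$
consist of two numbers: that of the node of the first kind having $x$ as a row,
and that of the node of the second kind having $x$ as a column. We put
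$\pi(x;y,y)=0$. We say that $\{y,y'\}$ \emph{separates} a pair if
$\pi(\,\cdot\,;y,y')$ does.
\end{definition}

By Lemma~\ref{lem:tree}, a value of $\pi$ fits in $22\log L$ bits.

\begin{lemma}[One pair separates the other]\label{lem:duel}
Of any two pairs in $U$, possibly equal, at least one separates the other.
Consequently, every nonempty multiset of pairs has a member that separates at
least half of its members.
\end{lemma}

\begin{proof}
Let the pairs be $\{x,x'\}$ and $\{y,y'\}$, and let $u$ be the deepest node
whose rectangle contains $\{x,x'\}\times\{y,y'\}$. Suppose that $u$ is a row
node. Then it cuts $x$ and $x'$. The node where $(x,y)$ parts from $(x,y')$ and
the node where $(x',y)$ parts from $(x',y')$ lie under different children of
$u$. Hence $\pi(x;y,y')\ne\pi(x';y,y')$. If $u$ is a column node, the symmetric
argument gives $\pi(y;x,x')\ne\pi(y';x,x')$. The second claim follows by
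averaging.
\end{proof}

The next lemma is the source of the gain over binary search. In case (A), one
pair can always discard most of a spread-out set of candidates. In case (B),
one pair either discards most candidates or lowers a bounded potential.

\begin{lemma}[Search dichotomy]\label{lem:dichotomy}
Let $V\subseteq U$ and $k\ge2$. At least one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For every probability measure $\nu$ on $V$ that gives each point mass at
most $1/(2k)$, there is a pair in $V$ whose hash has no class of $\nu$-measure
greater than $1/k$.
\item There is a function $\Psi$ from the subsets of $V$ of size at least $2$
to $[0,1]$, nondecreasing under inclusion, with the following property. For
every such subset $W$ and every probability measure $\mu$ on $W$, there is a
pair in $V$ such that each class $W'$ of its hash on $W$ satisfies
$$
        |W'|=1,
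        \qquad\text{or}\qquad
        \mu(W')\le\frac1k,
        \qquad\text{or}\qquad
        \Psi(W')\le\Psi(W)-\frac1{4k^3}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (A) fails for a measure $\nu$, which we view as a measure on the
rows. Each class of $\pi(\,\cdot\,;y,y')$ lies in the row set of a node that
cuts the columns $y,y'$. Hence
\begin{equation}\label{eq:wide}
        \text{every pair of columns in $V$ is cut at a node $v$ with }
        \nu(A_v)>1/k.
\end{equation}

For $W\subseteq V$ with $|W|\ge2$, let $\Phi(W)$ be the set of nodes that have
all of $W$ among their columns but have no child that does. The row sets of
these nodes partition $U$, and the partition is refined when $W$ shrinks. So
$$
        \Psi(W)=\sum_{u\in\Phi(W)}\nu(A_u)^2
$$
lies in $[0,1]$ and is nondecreasing under inclusion.

Fix $W$ and $\mu$. Apply \eqref{eq:wide} to a pair in $W$, and let $u$ be the
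last node with $W\subseteq B_u$ on the path from the root to $v$. This node
splits $W$, so $u\in\Phi(W)$. Put $\alpha=\nu(A_u)>1/k$ and $\delta=1/(4k)$.

For $y\in W$, consider the nodes $v$ in the subtree of $u$ such that
\begin{equation}\label{eq:path}
        y\in B_v\qquad\text{and}\qquad\nu(A_v)\ge(1-\delta)\alpha.
\end{equation}
Since $\delta<1/2$, they form a path starting at $u$. Let $u(y)$ be its last
node. It is not a leaf, because a single row has measure less than $\alpha/2$.
It is not a column node, because the child containing $y$ would also satisfy
\eqref{eq:path}. So $u(y)$ is a row node.

Draw $z,z'$ independently from $\nu$ conditioned on $A_u$. They are distinct
with probability at least $1/2$; condition on this event. Call $y$ \emph{lost}
if $z$ or $z'$ lies outside $A_{u(y)}$. Each $y$ is lost with probability at
most $4\delta=1/k$. Fix a pair $\{z,z'\}\subseteq V$ for which the lost
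elements have $\mu$-measure at most $1/k$.

Let $W'$ be a class of $\pi(\,\cdot\,;z,z')$ on $W$ with $|W'|\ge2$ and
$\mu(W')>1/k$. It contains an element $y$ that is not lost. The entries $(z,y)$
and $(z',y)$ then part at $u(y)$ or below it. By the definition of $\pi$, the
node where they part has all of $W'$ among its columns. Hence
$W'\subseteq B_{u(y)}$.

As $u(y)$ is a row node, every node on the path from $u$ to $u(y)$ has a child
whose columns include $W'$. So none of these nodes belongs to $\Phi(W')$. Each
node of $\Phi(W')$ in the subtree of $u$ has $y$ as a column, and it must
therefore violate the inequality in \eqref{eq:path}. The row sets of these
nodes partition $A_u$, so they contribute at most $(1-\delta)\alpha^2$ to
$\Psi(W')$. The contribution of the rows outside $A_u$ does not increase. Thus
$\Psi(W')\le\Psi(W)-\delta\alpha^2\le\Psi(W)-1/(4k^3)$.
\end{proof}

\section{The tower-type lower bound}\label{sec:tower}

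We now prove Theorem~\ref{thm:tower}. We may assume that
$4^t\le\log\log\log n$, since otherwise binary search meets the bound.

\paragraph{Proof overview.}
We first build a shallow decision tree whose tests may refer to any stored
keys. We then implement it with an array of keys and a small side table of
words. Finally we hide the side table in the order of the keys.

\paragraph{Parameters.}
Put
$$
        w=\lceil(\log n)^{2/3}\rceil,\qquad
        K=2^w,\qquad
        a=\lfloor(\log n)^{1/3}\rfloor,\qquad
        k=\lfloor(\log a)^{1/4}\rfloor.
$$
Then $k^4\le\log a$, $a\ge2k^2$ and $\log k=\Theta(\log\log\log n)$. Also
$K=n^{o(1)}$, while $K$ exceeds every fixed power of $\log n$. A \emph{word} is
a string of $w$ bits.

For $0\le i\le t$, let $L_i=\Tow_{t+1-i}(n)^2$ and $U_i=\bits^{L_i}$. We regard
$[m]$ as a subset of $U_0$, and note that $L_t=n^2$. For $i<t$, a pair hash on
$U_i$ has at most $22\log L_i=44\sqrt{L_{i+1}}$ bits. Since
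$\sqrt{L_{i+1}}\ge n$, the concatenation of up to $\log n$ pair hashes is a map
from $U_i$ to $U_{i+1}$.

\paragraph{Levels and tests.}
Fix a set of keys $X\subseteq U_0$. We define sets $V_i\subseteq U_i$, starting
with $V_0=X$. Call level $i<t$ \emph{lossless} if there is a set
$Z_i\subseteq V_i$ of size at most $a$ such that every pair in $V_i$ is
separated by a pair in $Z_i$. In that case fix $Z_i$, let $\lambda_i$ be the
concatenation of the hashes of its pairs, and put $V_{i+1}=\lambda_i(V_i)$. The
map $\lambda_i$ is injective on $V_i$. Otherwise call level $i$ \emph{lossy},
and put
$$
        V_{i+1}=\{\pi(v;y,y'):v,y,y'\in V_i\}.
$$

\begin{definition}[Formula and test]
A \emph{formula of level $0$} is the query variable $x$ or a key of $X$. A
\emph{formula of level $i+1$} is $\lambda_i(F)$ if level $i$ is lossless, and
$\pi(F;F',F'')$ if it is lossy, where $F,F',F''$ have level $i$. A \emph{test}
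either evaluates a formula of level $t$, or checks whether two formulas of the
same level have equal values.
\end{definition}

A formula of level $i$ mentions at most $3^i$ keys, apart from those hidden in
the maps $\lambda_j$. As a function of $x$, it maps $X$ into $V_i$. Every
element of $V_i$ is the value of a formula that does not involve $x$. In
particular, at most $a3^t$ \emph{setup keys} determine all the maps
$\lambda_j$. Once these are known, a test is evaluated by reading at most
$2\cdot3^t$ keys. Its outcome has at most $n^2$ bits.

\begin{lemma}[List query]\label{lem:list}
Let $F$ be a formula of level $i$, and let $D\subseteq V_i$ have size at most
$a$. Two adaptive tests decide whether $F(x)\in D$, and if so determine $F(x)$.
\end{lemma}

\begin{proof}
Suppose that $i<t$. If level $i$ is lossless, then $\lambda_i$ is injective on
$D$. If it is lossy, some pair in $V_i$ is not separated by any pair in $D$. By
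Lemma~\ref{lem:duel}, that pair separates every pair in $D$, so its hash is
injective on $D$. In both cases $D$ is mapped into $V_{i+1}$, and we can
repeat.

Composing these maps with $F$ gives a formula of level $t$. Its value is
consistent with at most one element of $D$. A second test compares $F(x)$ with
that element.
\end{proof}

\begin{lemma}[Decision tree]\label{lem:decision}
There is a decision tree, branching on the outcomes of tests, in which distinct
keys of $X$ reach distinct leaves. For every $I\ge0$, each node reached by at
least $2^{-I}|X|$ keys has depth
$$
        O\!\left(t\Bigl(k^3+\frac{I}{\log k}\Bigr)\right).
$$
\end{lemma}

\begin{proof}
We describe a procedure $\Resolve(F)$ that determines $F(x)$ for a query
$x\in X$. It maintains the set $Y$ of keys consistent with the answers obtained
so far, starting from $Y=X$. For a list query, only its final answer is used to
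update $Y$. The procedure returns as soon as $F$ is constant on $Y$. Let $i$ be
the level of $F$.

If $i=t$, perform the test $F$. If level $i$ is lossless, call
$\Resolve(\lambda_i(F))$. If level $i$ is lossy, begin with a list query for
the $a$ most frequent values of $F$ on $Y$, or for all of them if there are
fewer. If $F(x)$ is not in the list, say that the call is \emph{long}, and
proceed in rounds. A round depends on which case of Lemma~\ref{lem:dichotomy}
holds for $V_i$; we fix one case for each level.

\begin{itemize}
\item In case (A), make a list query for the $a$ most frequent values of $F$ on
the current set $Y$. If it finds $F(x)$, or shrinks $Y$ by a factor of at least
$k$, the round ends. Otherwise each value of $F$ now occurs on a fraction at
most $k/a\le1/(2k)$ of $Y$. Take the pair $\{z,z'\}$ that (A) gives for the
distribution of $F$ on $Y$, and call $\Resolve(\pi(F;z,z'))$.

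\item In case (B), let $W=F(Y)$ and let $\mu$ be the distribution of $F$ on
$Y$. Take the pair $\{z,z'\}$ that (B) gives, and call
$\Resolve(\pi(F;z,z'))$.
\end{itemize}

When the recursive call returns, $F(Y)$ lies in one class of the chosen hash.
So each completed round ends its call, or shrinks $Y$ by a factor of at least
$k$, or lowers $\Psi(F(Y))$ by at least $1/(4k^3)$. Since $\Psi(F(Y))$ never
increases during a call, the third outcome occurs at most $4k^3$ times per
call. In particular, the procedure terminates. Our decision tree is that of
$\Resolve(x)$, with one branch for each outcome of each test.

Consider a node reached by at least $2^{-I}|X|$ keys. These keys all lie in the
current $Y$, so $|Y|\ge2^{-I}|X|$. Fix a lossy level. Its calls occupy disjoint
time intervals, and so do its rounds. A completed long call shrinks $Y$ by a
factor of at least $a$, because the value it finds was not among the $a$ most
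frequent. Hence at most $I/\log a+1$ long calls have started at this level. At
most $I/\log k$ completed rounds have shrunk $Y$ by a factor of at least $k$.
Each long call has at most $4k^3+1$ other rounds, counting a last or unfinished
one. The number of rounds at this level is therefore at most
$$
        (4k^3+1)\Bigl(\frac I{\log a}+1\Bigr)+\frac I{\log k}
        =O\Bigl(k^3+\frac I{\log k}\Bigr),
$$
where we used $k^4\le\log a$.

Charge to each round its own list query, and the opening list query or single
test of the call that it makes. This is at most four tests per round. It covers
all tests except at most two at the start. Summing over the levels proves the
lemma.
\end{proof}

\paragraph{Searching with a side table.}
For now, suppose that the keys lie in an array and that a separate table of
words is available. A \emph{read} accesses one key or one word. We store only
the top of each decision tree, which keeps the table small and most pointers
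short. Put
$$
        Q=\frac{t3^tw}{\log k}.
$$

\begin{lemma}[Splitting a set]\label{lem:split}
Let $X\subseteq U_0$ have size at most $n$, and let
$2\le\kappa\le\min\{|X|,K^2\}$. There is a set $Z\subseteq X$ with
$2\le|Z|\le\kappa K$ for which the following holds. Suppose that the keys of
$Z$ lie, in any order, within a block of at most $K^2$ array entries whose
start is known. Then a directory of at most $K^9$ words lets us assign each
query to one of at most $K^8$ groups, using $O(Q)$ reads, so that each group
receives at most $3|X|/\kappa$ keys of $X$.
\end{lemma}

\begin{proof}
Put $s=|X|/\kappa\ge1$. In the tree of Lemma~\ref{lem:decision}, call a node
\emph{heavy} if more than $s$ keys reach it. The root is heavy and no leaf is.
Taking $I=2w$ shows that heavy nodes have depth $O(tw/\log k)$. There are at
most $\kappa$ of them at each depth. Let $Z$ consist of the setup keys and the
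keys in the tests of heavy nodes, enlarged to size $2$ if necessary. Both $|Z|$
and the number of heavy nodes are at most $\kappa K\le K^3$.

Apply Lemma~\ref{lem:seed}, with $b=5w$, to the outcomes of these tests on the
keys of $X$. Call an ordered pair of keys \emph{confused} if their paths part
at a heavy node and $\rho$ takes the same value on their two outcomes there.
The expected number of confused pairs is at most $K^{-5}|X|^2<s^2$. Fix $\rho$
with fewer than $s^2$ confused pairs. Then the outcomes leading to two heavy
siblings have different $\rho$-values.

A query starts at the root. At each node it evaluates the test and applies
$\rho$. If the result is the $\rho$-value of a heavy child, it moves to that
child. Otherwise it stops, and its group is the current node together with the
result. There are at most $K^3\cdot K^5$ groups.

A key may be led off its true path into a heavy child. It is then confused with
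more than $s$ keys, so this happens to fewer than $s$ keys. The remaining keys
of a group belong to children of one node, none of them heavy, and all with the
same $\rho$-value. If there were $g\ge2s$ such keys, they would form at least
$g(g-s)>s^2$ confused pairs. Hence each group has at most $3s$ keys.

The directory records $\rho$, the lossless levels, and formulas for the
elements of the sets $Z_i$. For each heavy node it records the test and an
array of $K^5$ entries, each naming a child or a group. A key is named by its
position in the block, which takes two words. All this fits in $K^9$ words. A
query spends $O(\log n/w+a3^t)$ reads on $\rho$ and the setup, and $O(3^t)$
reads at each node. The total is $O(Q)$.
\end{proof}

\begin{lemma}[Search with a side table]\label{lem:side}
Every set of $N\le n$ keys from $U_0$ can be arranged in an array of length
$N$, with a side table of at most $N/K^3$ words, so that a search takes
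$O(t3^t\log n/\log k)$ reads.
\end{lemma}

\begin{proof}
We lay out a set $X$ recursively in $|X|$ consecutive entries. If
$|X|\le K^{14}$, sort it. Otherwise apply Lemma~\ref{lem:split} with
$\kappa=K$, and place the resulting set $Z$, of size at most $K^2$, in the
first entries. After it, lay out the keys of each group that are not in $Z$,
one group after another. For each group, record the start and length of its
subarray and the address of its own record. This takes $O(\log n)$ bits per
group.

To make $Z$ searchable, apply Lemma~\ref{lem:split} again, to the set $Z$ with
$\kappa=|Z|$. The keys needed by this second directory already lie in the block
that holds $Z$. Each of its groups has at most three keys, and we record their
positions. The whole record for $X$ has at most $K^{10}$ words.

A query first looks for $x$ in $Z$. If it is not there, the query computes the
group of $x$ and continues in that subarray. This costs
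$O(Q+\log n/w)=O(Q)$ reads and divides the size of the set by at least $K/3$.
After $O(\log n/w)$ such steps, binary search finishes in $O(w)$ reads. The
query reports a position only after reading $x$ there, so absent keys are
rejected. The total cost is $O(Q\log n/w+w)=O(t3^t\log n/\log k)$.

The recursion has depth at most $\log n\le K$. At each depth, the sets with a
record are disjoint and have more than $K^{14}$ keys. So the records occupy at
most $K\cdot(N/K^{14})\cdot K^{10}=N/K^3$ words.
\end{proof}

\paragraph{Removing the side table.}
A key will represent a word through its color. For this we need a coloring that
the query can compute and that has many stored keys of every color.

\begin{lemma}[Balanced coloring]\label{lem:color}
For every $n$-set $S\subseteq U_0$, there is a map $\chi:U_0\to\mathbb Z_K$
that takes each value on at least $n/(2K)$ keys of $S$. It is determined by a
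sequence of $6tw$ keys of $S$ and $O(\log n)$ bits.
\end{lemma}

\begin{proof}
We construct maps $\phi_i:U_0\to U_i$, starting from the identity. Given
$\phi_i$, form the multiset of pairs $\{\phi_i(x),\phi_i(x')\}$, taken over the
pairs of keys that $\phi_i$ separates. Apply Lemma~\ref{lem:duel} repeatedly to
the members not yet separated. This gives at most $3w$ members that together
separate all but a fraction $2^{-3w}=K^{-3}$ of the multiset. Let $\phi_{i+1}$
be $\phi_i$ followed by the concatenation of their hashes. Each chosen pair is
named by two keys, so $6tw$ keys determine $\phi_t$.

The sum of the squared class sizes of $\phi_t$ on $S$ is at most
$n+tK^{-3}n^2\le2tK^{-3}n^2$. Let $\chi=\rho\circ\phi_t$, where $\rho$ comes
from Lemma~\ref{lem:seed} with $E=\phi_t(S)$ and $b=w$. The number of keys of a
given color has mean $n/K$ and variance at most $2tK^{-4}n^2$. By Chebyshev's
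inequality, it is below $n/(2K)$ with probability at most $8t/K^2$. Since
$8t<K$, some choice of $\rho$ works for all colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Store the description of $\chi$ in a header of $p=O(tw+\log n/\log\log n)$
cells, using Lemma~\ref{lem:header}. Put $R=\lfloor n/(4K)\rfloor$. For each
$c\in\mathbb Z_K$, choose a set $S_c$ of $R$ keys of color $c$ outside the
header. Let $S_*$ consist of the $n-p-KR$ remaining keys.

Apply Lemma~\ref{lem:side} to $S_*$ and to each $S_c$. The side tables need at
most $n/K^3\le R$ words in total. Since the sizes of the sets depend only on
$n$ and $t$, we can place the side tables at fixed offsets in one sequence
$\omega_1,\dots,\omega_R\in\mathbb Z_K$.

The table consists of the header, the array for $S_*$, and $R$ blocks of $K$
cells. The cells of a block are indexed by $\mathbb Z_K$. Put the $r$th entry
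of the array for $S_c$ into cell $c-\omega_r$ of block $r$. Every key of $S$
now occupies exactly one cell. The key in cell $0$ of block $r$ has color
$\omega_r$. So, once the header is known, one probe reads $\omega_r$, and one
more reads the $r$th entry of any array $S_c$.

A query reads the header and checks whether $x$ is there. It then searches
$S_*$ and $S_{\chi(x)}$, which are the only other places where $x$ can be. If
it finds $x$, it knows the cell from which $x$ was read. The number of probes
is
$$
        p+O\!\left(\frac{t3^t\log n}{\log k}\right)
        =O\!\left(\frac{4^t\log n}{\log\log\log n}\right).
$$
\end{proof}

\section{The lower bound for few probes}\label{sec:few}

This section proves Theorem~\ref{thm:few} and is independent of the previous
two. Here each step shortens the keys by much less, but it keeps all of them
distinct and needs only four of them as a seed.

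\begin{lemma}[Perfect hashing with four keys]\label{lem:four}
Let $L\ge2^{\sqrt{\log n}}$ and $\gamma=1/(10\log\log n)$. There are maps
$$
        \psi_{e,e'}:\bits^L\to\bits^{\lfloor L^{1-\gamma}\rfloor},
$$
indexed by two pairs $e,e'\subseteq\bits^L$, such that every $n$-set
$S\subseteq\bits^L$ contains pairs $e,e'$ for which $\psi_{e,e'}$ is injective
on $S$.
\end{lemma}

\begin{proof}
Put
$$
        d=\lceil\log(2\log n)\rceil,\qquad
        J=2d,\qquad
        \beta=\lfloor L^{1/(2J+2)}\rfloor,\qquad
        \ell=\lceil L/\beta\rceil.
$$
Identify each $x\in\bits^L$ with a polynomial $p_x$ of degree less than $\beta$
over $\mathbb F_{2^\ell}$. Since $\beta^{J+1}\le\sqrt L$, we have
$\beta^J\log(L+1)\le\ell$. We can therefore assign distinct field elements
$\langle W\rangle$ to the sets $W\subseteq[L]$ of size at most $\beta^J$.

For a pair $e=\{y,y'\}$, define sets of positions $W_0(e),\dots,W_J(e)$. Let
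$W_0(e)$ consist of the first position where $y$ and $y'$ differ, and let
$$
        W_{j+1}(e)=\bigcup\bigl\{W\subseteq[L]:|W|\le\beta^j,\
        p_y(\langle W\rangle)=p_{y'}(\langle W\rangle)\bigr\}.
$$
The nonzero polynomial $p_y-p_{y'}$ has fewer than $\beta$ roots, so
$|W_j(e)|\le\beta^j$ for all $j$.

Let $\psi_{e,e'}(x)$ consist of the bits of $x$ in the positions $W_J(e)$,
together with the values
$$
        p_x(\langle W_j(e)\rangle),\quad p_x(\langle W_j(e')\rangle)
        \qquad(0\le j<J).
$$
Its length is at most
$$
        \beta^J+2J\ell\le4(2J+1)L^{1-1/(2J+2)}\le L^{1-1/(4J+4)}\le L^{1-\gamma},
$$
where the middle inequality uses the lower bound on $L$.

Suppose that $\psi_{e,e'}$ fails to be injective on $S$ for all pairs
$e,e'\subseteq S$. Given $e$ and $e'$, take a pair $g\subseteq S$ on which
$\psi_{e,e'}$ is constant. By definition,
$$
        W_j(e)\cup W_j(e')\subseteq W_{j+1}(g)\qquad(0\le j<J).
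$$
Put $u=2^d$. Applying this along a binary tree of depth $d$ shows that, for any
pairs $e_1,\dots,e_u\subseteq S$ and $j\in\{0,d\}$, there is a pair
$g\subseteq S$ with
\begin{equation}\label{eq:union}
        W_j(e_1)\cup\dots\cup W_j(e_u)\subseteq W_{j+d}(g).
\end{equation}

Say that a set of positions \emph{distinguishes} a pair if its two strings
differ in one of these positions. Let $P$ be a nonempty set of pairs in $S$,
and let $P_g$ consist of the members of $P$ distinguished by $W_d(g)$. By
\eqref{eq:union} with $j=0$, every $u$-tuple from $P$ lies in $P_g^u$ for some
$g$. There are $\binom n2<2^u$ choices of $g$. So some $g$ satisfies
$|P_g|^u\ge2^{-u}|P|^u$, that is, $|P_g|\ge|P|/2$.

Apply this repeatedly to the pairs not yet distinguished. Since
$\binom n2<2^u$, at most $u$ sets of the form $W_d(g)$ together distinguish all
pairs in $S$. By \eqref{eq:union} with $j=d$, their union lies in $W_J(e)$ for
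a single pair $e\subseteq S$. Then $\psi_{e,e}$ is injective on $S$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Write the keys as strings of length $\lceil\log m\rceil$, and let $c_0$ be as
in Theorem~\ref{thm:fn}. While the length exceeds $(n/2)^{c_0}$, apply
Lemma~\ref{lem:four} to the current image of $S$. Each step multiplies the
logarithm of the length by at most $1-\gamma$. The number of steps depends only
on $n$ and $m$, and is
$$
        r=O\!\left(\log\log n\cdot
        \log\Bigl(2+\frac{\log\log m}{\log n}\Bigr)\right).
$$
If $8r>\log n$, use binary search. Otherwise let $\psi$ be the composition of
the $r$ maps. It is injective on $S$. The pairs used at each step are images of
stored keys under the earlier maps, so a sequence of $4r$ keys determines
$\psi$. Store this sequence in a header of $8r$ cells, using
Lemma~\ref{lem:header}.

At least $n/2$ keys remain, and their images have at most $(n/2)^{c_0}$ bits.
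Order these keys as the scheme of Theorem~\ref{thm:fn} orders their images. A
query reads the header and checks it for $x$. It then runs that scheme on
$\psi(x)$, applying $\psi$ to each key it reads. If a cell is reported, one
more probe checks whether the cell holds $x$. The total is at most $8r+q_0+1$
probes. Solving this bound for $m$ gives the statement about $H_q(n)$.
\end{proof}

\appendix

\section{Proof of the upper bound for all probe budgets}\label{app:upper}

We use the bound of Erd\H{o}s and Rado \cite{er} in the following form. There
is an absolute constant $C$ such that, for $s>r\ge2$ and $c\ge2$, every
$c$-coloring of the $r$-subsets of a set of size at least $\Tow_r(Csc\log c)$
is constant on the $r$-subsets of some $s$-set.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose that a $q$-probe membership scheme exists on a universe of size
$\Tow_{q+3}(n)$. Color each $(q+1)$-set as follows. For every sequence
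$(x,y_1,\dots,y_j)$ of its elements with $0\le j\le q$, record what the
algorithm does next on query $x$ after the replies $y_1,\dots,y_j$. Index these
records by the ranks of the entries, and use a default value for impossible
sequences. There are at most $c=(n+2)^{(q+1)^{q+2}}$ colors.

Take $s=2n+q$. Since $q\le\log n$, we have $Csc\log c\le\Tow_3(n)$. So there is
a homogeneous set $u_1<\dots<u_{2n+q}$. The entries of any sequence from
$\{u_1,\dots,u_{2n}\}$ can be completed to a $(q+1)$-set using the last $q$
elements. Hence the action of the algorithm on such a sequence depends only on
its order type.

Store $S=\{u_2,u_4,\dots,u_{2n}\}$. We maintain an interval of stored keys
that, as queries, have made the same probes and have not been read. Initially
it has $n\ge2^q$ keys. Its members all probe the same cell next. Keep the
members on one side of the key read there, choosing the side with more of them.
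An interval of size $b$ retains at least $\lfloor b/2\rfloor$ keys, so some key
$u_{2i}$ survives all $q$ probes. The queries $u_{2i}$ and $u_{2i-1}$ compare
in the same way with every key read, and therefore receive the same answer.
Only one of them is in $S$, a contradiction.
\end{proof}

\end{document}
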